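# A short proof of Saito's theorem on vertex representations of quantum toroidal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito constructed vertex representations of the quantum toroidal algebra of $\mathfrak{sl}_{n+1}$, $n\ge2$, and proved that those of level $(1,0)$ are irreducible for generic parameters. We give a short, self-contained proof of both statements. The new step is an operator identity which shows that, on these modules, the cubic Serre relation is a multiple of the quadratic relation at a single node. No representation theory of quantum affine algebras is used.

## 1. Introduction

Saito [S] constructed modules $W(p)$ and $V(p)$, of levels $(1,0)$ and $(1,1)$, for the quantum toroidal algebra of Ginzburg, Kapranov and Vasserot [GKV]. He proved that $W(p)$ is irreducible when the parameter $\kappa$ is generic. These are Propositions 3.2.2 and 3.4.2 and Theorem 3.2.4 of the arXiv version of [S]. The construction extends those of [FK], [FJ] and [MEY].

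**Known proofs.** There are two substantial steps.

*The cubic Serre relation.* Saito normally orders three triple products of vertex operators. This gives a six-term identity, which is left to a direct calculation. The shortest treatments I know are those of Jing and his collaborators; see [J, §5], [JKM] and [CJKT1]. They apply Wick's theorem to the triple products, extract a common factor from the contractions, and finish with a polynomial identity and antisymmetry. The contractions are expanded in different regions, so passing to a common denominator needs justification. There are also general criteria for Serre relations, using integrability [KMPY, Appendix B] or normally ordered products [CJKT2, §5]. These require more theory.

*Irreducibility.* Saito reduces this to the irreducibility of the level one Frenkel–Jing modules of $U_q(\widehat{\mathfrak{sl}}_{n+1})$, which he quotes. The later account [T] does the same, referring to Chari and Jing [CJ].

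**What is new.** Let $X_1,X_2$ be the current at a node $i$, evaluated at $z_1,z_2$. Split the current at an adjacent node into its creation and annihilation halves, $Y(w)=CT$. We show that, with $t=q^{\mp1}$,

$$
X_1X_2Y-[2]X_1YX_2+YX_1X_2
=(\text{a scalar series symmetric in }z_1,z_2)\cdot C\,\big[(z_2-t^2z_1)X_1X_2\big]\,T .
$$

The quadratic relation at $i$ says exactly that the bracket is antisymmetric, so the Serre relation follows. The argument needs no three-point contraction formula and no identity of rational functions. Consequently, it never has to compare different expansions.

We also remove the reduction to quantum affine algebras. Irreducibility is proved by the Heisenberg-and-lattice argument used in the affine case in [CJ, §4]. We apply it directly to the toroidal module, with weight spaces in place of highest weight vectors. It gives an exact criterion for both $W(p)$ and $V(p)$.

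The two-point calculations of §3 are standard and go back to [FJ]. They are included so that the proof depends on none of the cited results.

## 2. The theorem

Let $\mathbb K$ be a field of characteristic zero with nonzero elements $q^{1/2}$ and $\kappa^{1/2}$, where $q$ is not a root of unity. Saito's setting is $\mathbb Q(q)$ with the square roots in his formulas adjoined.

Fix $n\ge2$ and put $I=\{0,\dots,n\}=\mathbb Z/(n+1)$. Let $a_{ii}=2$, $a_{i,i\pm1}=-1$, and $a_{ij}=0$ otherwise. Let $(m_{ij})$ be a skew-symmetric integer matrix. Write

$$
[k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad g_{ij}(k)=[ka_{ij}]\,\kappa^{-km_{ij}},\qquad \delta(z)=\sum_{r\in\mathbb Z}z^r .
$$

Following Saito, call $\kappa$ **generic** if the matrix $G(k)=(g_{ij}(k))_{i,j\in I}$ is invertible for every $k>0$.

### The algebra

The central element $q^{c/2}$ will act as $q^{1/2}$, so we specialize it from the start. The algebra $U$ has generators $X^\pm_{i,k}$ ($k\in\mathbb Z$), $H_{i,k}$ ($k\ne0$), and invertible generators $K_i,D_1,D_2$. In Saito's notation, $X^+=E$, $X^-=F$ and $D_r=q^{d_r}$. Put

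$$
X_i^\pm(z)=\sum_kX^\pm_{i,k}z^{-k},\qquad
K_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{k>0}H_{i,\pm k}z^{\mp k}\Big).
$$

The relations are as follows.

**(R1)** The $K_i,D_1,D_2$ commute with each other, and $K_i,D_2$ commute with $H_{j,k}$. Conjugation by $K_i$ and by $D_2$ multiplies $X^\pm_{j,k}$ by $q^{\pm a_{ij}}$ and $q^{\pm\delta_{j0}}$, respectively. Conjugation by $D_1$ multiplies $H_{j,k}$ and $X^\pm_{j,k}$ by $q^k$.

**(R2)** $\displaystyle [H_{i,k},H_{j,l}]=\delta_{k+l,0}\frac{[k]}k\,g_{ij}(k)$.

**(R3)** $\displaystyle [H_{i,k},X_j^\pm(z)]=\pm\frac{g_{ij}(k)}k\,q^{\mp|k|/2}z^kX_j^\pm(z)$.

**(R4)** $\displaystyle [X_i^+(z),X_j^-(w)]=\delta_{ij}\,\frac{\delta(qw/z)K_i^+(q^{1/2}w)-\delta(qz/w)K_i^-(q^{1/2}z)}{q-q^{-1}}$.

**(R5)** $(\kappa^{m_{ij}}z-q^{\pm a_{ij}}w)\,X_i^\pm(z)X_j^\pm(w)=(q^{\pm a_{ij}}\kappa^{m_{ij}}z-w)\,X_j^\pm(w)X_i^\pm(z)$.

**(R6)** If $a_{ij}=0$, then $[X_i^\pm(z),X_j^\pm(w)]=0$.

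**(R7)** If $a_{ij}=-1$, put $X_r=X_i^\pm(z_r)$ and $Y=X_j^\pm(w)$. Then

$$
S=X_1X_2Y-[2]X_1YX_2+YX_1X_2
$$

is antisymmetric in $z_1,z_2$.

Let $U'$ be the algebra presented in the same way without $D_2$. Since $U$ is a skew Laurent extension of $U'$, this is also the subalgebra of $U$ generated by the remaining generators.

### The modules

Fix $p\in I$ and let $Q=\bigoplus_{i\in I}\mathbb Z\alpha_i$. We treat two cases together.

| Module $M$ | Algebra | Lattice $L$ | $\lambda_i$ |
|---|---|---|---|
| $W(p)$ | $U'$ | $Q/\mathbb Z(\alpha_0+\dots+\alpha_n)$ | $\delta_{ip}-\delta_{i0}$ |
| $V(p)$ | $U$ | $Q$ | $\delta_{ip}$ |

For $W(p)$, assume that $\sum_ja_{ij}m_{ij}=0$ for all $i$. This holds for Saito's matrices, whose only nonzero entries are $m_{i,i\pm1}=\mp\nu$ with $\nu\in\mathbb Z$.

Let $\mathbb K\{L\}$ be the twisted Laurent polynomial algebra with relations

$$
e_ie_j=(-1)^{a_{ij}}e_je_i. \tag{1}
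$$

For $V(p)$ its variables are $e_0,\dots,e_n$. For $W(p)$ they are $e_1,\dots,e_n$, and we put $e_0=\pm(e_1\cdots e_n)^{-1}$, with either sign. Then (1) holds for all $i,j\in I$, because $\sum_ia_{ij}=0$. With $\deg e_i=\alpha_i$, this algebra has a one-dimensional component in each degree $\beta\in L$.

Let $\mathcal F=\mathbb K[u_{j,k}:j\in I,\ k>0]$, graded by $\deg u_{j,k}=k$. Set

$$
M=\mathcal F\otimes\mathbb K\{L\}=\bigoplus_{\beta\in L}M_\beta,\qquad M_\beta\cong\mathcal F .
$$

For $k>0$ define

$$
H_{i,-k}=u_{i,k},\qquad H_{i,k}=\frac{[k]}k\sum_jg_{ij}(k)\frac{\partial}{\partial u_{j,k}} . \tag{2}
$$

On $M_\beta$, where $\beta=\sum_jb_j\alpha_j$, define

$$
\partial_i=\lambda_i+\sum_ja_{ij}b_j,\qquad
Z_i(z)=z^{\partial_i}\kappa^{\frac12\sum_ja_{ij}m_{ij}b_j},\qquad
d=-\deg_{\mathcal F}-\frac12\sum_{i,j}a_{ij}b_ib_j-\sum_j\lambda_jb_j .
$$

For $W(p)$ these are well defined, since they do not change when every $b_j$ increases by $1$. Put $K_i=q^{\partial_i}$ and $D_1=q^d$. For $V(p)$, also put $D_2=q^{b_0}$.

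Finally, let $X_i^\pm(z)=C_i^\pm(z)\,T_i^\pm(z)$, where

$$
\begin{aligned}
C_i^\pm(z)&=z\,e_i^{\pm1}\exp\Big(\pm\sum_{k>0}\frac{H_{i,-k}}{[k]}q^{\mp k/2}z^k\Big),\\
T_i^\pm(z)&=Z_i(z)^{\pm1}\exp\Big(\mp\sum_{k>0}\frac{H_{i,k}}{[k]}q^{\mp k/2}z^{-k}\Big).
\end{aligned} \tag{3}
$$

These are Saito's operators. Our $Z_i(z)$ is his $z^{H_{i,0}}$, and $e_i$ is his $e^{\bar\alpha_i}$ or $e^{\alpha_i}$. His $e^{-\alpha_i}$ is read as $e_i^{-1}$, as (R4) requires. The numbers $\lambda_i$ record his factor $e^{\bar\Lambda_p}$ or $e^{\Lambda_p}$.

> **Theorem.**
> **(a)** For every $\kappa$ and $p$, these operators make $W(p)$ a $U'$-module and $V(p)$ a $U$-module.
> **(b)** Each of these modules is irreducible if and only if $\kappa$ is generic.

Saito's theorem consists of (a) and the "if" part of (b) for $W(p)$.

**Formal series.** Each $T_i^\pm(z)$ sends a vector to a Laurent polynomial in $z$, so the operators $X^\pm_{i,k}$ are well defined. As usual, a product of currents applied to a vector is computed in $M((z_1))\cdots((z_r))$, with the variables in the order of the factors.

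Call an operator series *regular* if its matrix entries in the monomial basis of $M$ are Laurent polynomials. A product with all $C$'s to the left of all $T$'s is regular, because the coefficient of $z^{r+1}$ in $C_i^\pm(z)$ raises $\deg_{\mathcal F}$ by $r\ge0$. A regular series can be multiplied, entry by entry, by any scalar formal series. The resulting identities are read entry by entry.

## 3. The relations (R1)–(R6)

**(R1).** The operator $H_{j,k}$ preserves $M_\beta$, and $X^\pm_{j,k}$ maps $M_\beta$ to $M_{\beta\pm\alpha_j}$. This gives the relations for $K_i$ and $D_2$.

For $D_1$, note that $H_{j,k}$ changes $d$ by $k$ and appears in (3) with $z^{-k}$. On $M_\beta$, the remaining factor $z\,e_j^{\pm1}Z_j(z)^{\pm1}$ changes $d$ by $-(1\pm\partial_j)$ and carries the power $z^{1\pm\partial_j}$. Hence $X^\pm_{j,k}$ changes $d$ by $k$.

**(R2).** This follows from (2) and $g_{ij}(-k)=-g_{ji}(k)$.

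**(R3).** The two exponents in $X_j^\pm(z)$ are the parts $l>0$ and $l<0$ of

$$
\pm\sum_{l\ne0}\frac{H_{j,-l}}{[l]}q^{\mp|l|/2}z^l .
$$

The operator $H_{i,k}$ commutes with all terms except the one with $l=k$. Its commutator with that term is the scalar $\pm g_{ij}(k)q^{\mp|k|/2}z^k/k$. This gives (R3).

The other relations come from one exchange rule. Fix nodes $i,j$ and signs $\epsilon,\eta$, and put

$$
a=a_{ij},\qquad t=q^{-\epsilon},\qquad x=\kappa^{m_{ij}/2}z,\qquad y=\kappa^{-m_{ij}/2}w .
$$

In the variables $x,y$ the parameter $\kappa$ disappears.

**Lemma.** The $T$'s commute with each other, and $C_i^\epsilon(z)C_j^\eta(w)=(-1)^aC_j^\eta(w)C_i^\epsilon(z)$. Moreover,

$$
T_i^\epsilon(z)C_j^\eta(w)=f(x,y)\,C_j^\eta(w)T_i^\epsilon(z),\qquad
T_j^\eta(w)C_i^\epsilon(z)=f(y,x)\,C_i^\epsilon(z)T_j^\eta(w),
$$

where $f$ is the following function, expanded in nonnegative powers of its second argument.

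| $f(x,y)$ | $a=2$ | $a=-1$ | $a=0$ |
|---|---|---|---|
| $\eta=\epsilon$ | $(x-y)(x-t^2y)$ | $(x-ty)^{-1}$ | $1$ |
| $\eta=-\epsilon$ | $(x-qy)^{-1}(x-q^{-1}y)^{-1}$ | $x-y$ | $1$ |

*Proof.* The first sentence follows from (1) and (2). Next, $Z_i(z)e_j=x^ae_jZ_i(z)$, and $e^Ae^B=e^{[A,B]}e^Be^A$ whenever $[A,B]$ is a scalar. By (R2), the first exchange formula therefore holds with

$$
f(x,y)=x^{\epsilon\eta a}\exp\Big(-\epsilon\eta\sum_{k>0}\frac{[ka]}{k[k]}\big(q^{-(\epsilon+\eta)/2}\,y/x\big)^k\Big).
$$

For $a=2,-1,0$, the ratio $[ka]/[k]$ is $q^k+q^{-k}$, $-1$, $0$, respectively. The table now follows from $\exp(-\sum_{k>0}v^k/k)=1-v$. Interchanging $(i,\epsilon,z)$ with $(j,\eta,w)$ interchanges $x$ with $y$, which gives the second formula. ∎

Let $N=C_i^\epsilon(z)C_j^\eta(w)T_i^\epsilon(z)T_j^\eta(w)$, a regular series. The lemma gives

$$
X_i^\epsilon(z)X_j^\eta(w)=f(x,y)\,N,\qquad X_j^\eta(w)X_i^\epsilon(z)=(-1)^af(y,x)\,N. \tag{4}
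$$

By the table, this proves **(R6)** and the case $i\ne j$ of **(R4)**.

**(R5).** Take $\eta=\epsilon$ and put $F(x,y)=(x-t^{-a}y)f(x,y)$. Divide (R5) by $\kappa^{m_{ij}/2}$. By (4), it suffices to show that $F(x,y)=(-1)^{a+1}F(y,x)$. This holds because, for $a=2,-1,0$, the function $F$ is respectively

$$
(x-y)\big(x^2-(t^2+t^{-2})xy+y^2\big),\qquad 1,\qquad x-y .
$$

**(R4) for $i=j$.** Take $\epsilon=+$ and $\eta=-$. Here $x=z$, $y=w$, and $zw\,f(z,w)=\sum_{r>0}[r](w/z)^r$. Thus (4) gives

$$
[X_i^+(z),X_i^-(w)]=\sum_{r\in\mathbb Z}[r](w/z)^r\,\frac N{zw}
=\frac{\delta(qw/z)-\delta(qz/w)}{q-q^{-1}}\,\frac N{zw},
$$

where

$$
\frac N{zw}=\exp\Big(\sum_{k>0}\frac{H_{i,-k}}{[k]}\big(q^{-k/2}z^k-q^{k/2}w^k\big)\Big)
\exp\Big(\sum_{k>0}\frac{H_{i,k}}{[k]}\big(q^{k/2}w^{-k}-q^{-k/2}z^{-k}\big)\Big)(z/w)^{\partial_i}.
$$

Since $N$ is regular, the two delta functions allow the substitutions $z=qw$ and $w=qz$. At $z=qw$ the first exponential is $1$, and the expression equals $K_i^+(q^{1/2}w)$. At $w=qz$ the second exponential is $1$, and the expression equals $K_i^-(q^{1/2}z)$. This is (R4).

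## 4. The Serre relation from the quadratic relation

Let $a_{ij}=-1$ and $\eta=\epsilon$. Write

$$
X_r=X_i^\epsilon(z_r),\qquad C=C_j^\epsilon(w),\qquad T=T_j^\epsilon(w),\qquad Y=CT .
$$

Put $x_r=\kappa^{m_{ij}/2}z_r$, $A_r=f(x_r,y)$ and $B_r=f(y,x_r)$. Both $A_r$ and $B_r$ are series in $z_r$ with coefficients in $\mathbb K[w^{\pm1}]$. Hence a series with index $1$ can always be multiplied by one with index $2$.

By the lemma,

$$
X_rC=-A_r\,CX_r,\qquad TX_r=B_r\,X_rT .
$$

In each term of $S$, move $C$ to the left and $T$ to the right, leaving $X_1X_2$ intact:

$$
S=\big(A_1A_2+[2]A_1B_2+B_1B_2\big)\;CX_1X_2T. \tag{5}
$$

The series $CX_1X_2T$ is regular by (4), since $f$ is a polynomial for $a=2$ and equal signs.

By the table, $(x_r-ty)A_r=1=(y-tx_r)B_r$. Rearranging gives $x_r(A_r+tB_r)=y(tA_r+B_r)$. So there is a series $P_r=P(z_r,w)$ with

$$
A_r+tB_r=yP_r,\qquad tA_r+B_r=x_rP_r .
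$$

Since $yx_r=wz_r$ and $[2]=t+t^{-1}$, we obtain

$$
\begin{aligned}
w(z_2-t^2z_1)P_1P_2&=(A_1+tB_1)(tA_2+B_2)-t^2(tA_1+B_1)(A_2+tB_2)\\
&=(t-t^3)\big(A_1A_2+[2]A_1B_2+B_1B_2\big).
\end{aligned}
$$

Substituting in (5) gives the identity announced in the introduction:

$$
\boxed{\,S=\frac{w\,P_1P_2}{t-t^3}\;C\,\big[(z_2-t^2z_1)X_1X_2\big]\,T\,}
$$

The scalar factor is symmetric in $z_1,z_2$. Relation (R5) for the pair $(i,i)$, multiplied by $-t^2$, reads

$$
(z_2-t^2z_1)X_1X_2=-(z_1-t^2z_2)X_2X_1 .
$$

So the bracket is antisymmetric, and therefore so is $S$. This proves **(R7)** for both signs and completes the proof of (a). ∎

## 5. Irreducibility

Suppose that $\kappa$ is generic, and let $M'\ne0$ be a submodule of $M$.

1. **$M'$ contains a nonzero vector of some $M_\beta$.** The $K_i$, and $D_2$ in the case of $V(p)$, act by scalars on each $M_\beta$. The kernel of $(a_{ij})$ consists of the constant vectors, and $q$ is not a root of unity. So these scalars determine $\beta\in L$. Hence $M'=\bigoplus_\beta(M'\cap M_\beta)$.

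2. **If $M'\cap M_\beta\ne0$, then $M_\beta\subset M'$.** Since $G(k)$ is invertible, (2) shows that $M'$ is stable under all $\partial/\partial u_{j,k}$ and under multiplication by all $u_{j,k}$. Differentiation takes any nonzero polynomial to a nonzero constant. Multiplication then gives every polynomial.

3. **If $M_\beta\subset M'$, then $M'\cap M_{\beta\pm\alpha_i}\ne0$.** Take $0\ne1\otimes e\in M_\beta$. By (3), the lowest coefficient of $X_i^\pm(z)(1\otimes e)$ is a nonzero multiple of $1\otimes e_i^{\pm1}e$.

The $\alpha_i$ generate $L$, so $M'=M$.

Conversely, suppose that $G(k)c=0$ for some $k>0$ and some vector $c\ne0$. Put $h=\sum_jc_ju_{j,k}$. By (2), multiplication by $h$ commutes with every $H_{i,l}$. It therefore commutes with all the generators except $D_1$, and $D_1hD_1^{-1}=q^{-k}h$. Thus $hM$ is a nonzero proper submodule. This proves (b). ∎

**Remark.** For Saito's matrices, genericity can be made explicit. Put $\xi=\kappa^\nu$ and let $\sigma$ be the cyclic shift matrix. Then

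$$
G(k)=q^{-k}[k]\,(q^k-\xi^k\sigma)(q^k-\xi^{-k}\sigma^{-1}).
$$

Since $\det(u-v\sigma^{\pm1})=u^{n+1}-v^{n+1}$, the modules are irreducible exactly when neither $q\xi$ nor $q/\xi$ is a root of unity. For $\nu=1$, the non-generic values of $\kappa$ and the reducibility of $W(p)$ at $\kappa=q^{\pm1}$ are treated in [STU, §3.3]. The converse above uses the same idea.
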